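\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper,total={170mm,237mm},left=20mm,top=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\title{Metric Entropy of Ellipsoids up to a Logarithmic Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine the metric entropy of an $m$-dimensional $p$-ellipsoid in the $q$-norm up to an
additive error $O(\ln m)$, for all $p,q\in[1,\infty]$, all semi-axes, and all radii. The order of
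the error is optimal. For infinite-dimensional ellipsoids with exponentially decaying semi-axes,
the formula reduces to a volume ratio and has remainder $O(\ln d)$, where $d$ is the effective
dimension. The best previous remainder was of order at least $d$. We also obtain a logarithmic
remainder for Hilbert ellipsoids without any regularity assumption, the exact leading constant
under polynomial decay for all $p$ and $q$, and sharper expansions for three classes of analytic
functions.
\end{abstract}

\section{Introduction}

Metric entropy has been a basic measure of the size of a function class since the work of
Kolmogorov and Tikhomirov \cite{KT}. After expansion in a suitable basis, many such classes become
ellipsoids or can be enclosed between two ellipsoids. The semi-axes $\mu_n$ decay polynomially for
smooth functions and exponentially for analytic ones. One is thus led to cover a $p$-ellipsoid by
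balls of radius $\eps$ in the $q$-norm. The theory of entropy numbers of diagonal operators (see,
e.g., \cite{Schutt,Fischer}) studies this problem up to a constant factor in $\eps$. We are concerned
with the finer problem of finding the entropy at a given radius, up to a small additive error.

Let $d$ be the number of semi-axes of length at least $\eps$. Allard and B\"olcskei
\cite[Theorem~5]{AB1} treated, for all $p,q\in[1,\infty]$, the semi-axes $\mu_n=c_02^{-\psi(n)}$ with
$\psi(t)/t$ eventually positive and non-decreasing. Their formula has the remainder
\begin{equation}\label{eq:old}
O\bigl(d\,(\psi(d)-\psi(d-1))\bigr),
\end{equation}
which is never of smaller order than $d$. Under polynomial decay, the leading constant is known for
$p=q=2$ \cite{Donoho,LP} and for $p=q=\infty$ \cite{AB2}; for general exponents, \cite{AB2} bounds
it from both sides. In the real Hilbert case, Dumer, Pinsker, and Prelov \cite{DPP,Dumer} showed that
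the entropy is asymptotic to $\sum_n\ln_+(\mu_n/\eps)$ unless the ellipsoid is very oblong. Under a
regularity condition on the semi-axes, Allard \cite{Allard} bounded the difference by
\begin{equation}\label{eq:oldH}
O\bigl(\min\bigl\{d,\sqrt{d\,\ln d\,\ln(1/\eps)}\bigr\}\bigr).
\end{equation}
For exponential decay this is again of order $d$.

We prove a single non-asymptotic formula that holds for all exponents and all semi-axes and has a
logarithmic error (Theorem~\ref{thm:main}). It replaces \eqref{eq:old} by $O(\ln d)$, and we show that
this order cannot be lowered (Theorem~\ref{thm:exp}). It replaces \eqref{eq:oldH} by a logarithm and
removes the regularity condition (Theorem~\ref{thm:hilbert}). It also identifies the leading constant
under polynomial decay for all $p$ and $q$ (Theorem~\ref{thm:poly}). We do not determine the
coefficient of the logarithmic term. As the proof of Theorem~\ref{thm:exp} indicates, that question
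involves the covering density of $q$-balls in high dimension.

The proof replaces the indicator functions of the ellipsoid and of the ball by exponential weights,
so that the problem splits into one-dimensional ones. This device comes from rate-distortion theory
\cite{Berger,KV}, where logarithmic corrections are known for identically distributed letters from a
finite alphabet \cite{ZYW}. Donoho \cite{Donoho} related the entropy of Hilbert ellipsoids to a least
favorable rate-distortion problem. Our one-dimensional problems are functional covering numbers in
the sense of Artstein-Avidan and Slomka \cite{AS}. We pass from fractional to actual coverings by the
Lov\'asz--Stein lemma \cite{Lovasz,Stein}, as Nasz\'odi \cite{Naszodi} did for other covering problems.
The main new ingredient is Lemma~\ref{lem:splice}. It returns from exponential weights to balls at a
polynomial cost, for completely arbitrary product measures, and it yields both the upper and the
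lower bound.

We use the following notation. The field $\K$ is $\R$ or $\mathbb{C}$, its real dimension is
$\alpha\in\{1,2\}$, and $D$ is its closed unit ball. The closed unit ball of $\|\cdot\|_r$ in $\K^m$ is
$\B_r^m$. All logarithms are natural (the paper \cite{AB1} uses base $2$), and
$\ln_+t=\max\{\ln t,0\}$. We set
\[
L\coloneqq\ln(1/\eps),\qquad \gamma\coloneqq\frac1q-\frac1p,
\]
with the conventions $1/\infty=0$ and $\infty^0=1$. Measures are non-negative Borel measures. The
letter $C$ denotes a positive constant that may change from line to line. It never depends on $\eps$
or on the dimension.

\section{Metric Entropy of Ellipsoids}

\begin{definition}
The covering number $N(\eps;\mathcal K,\|\cdot\|)$ is the least number of closed balls of radius
$\eps$ that cover $\mathcal K$, and the metric entropy is $H\coloneqq\ln N$. For $p\in[1,\infty]$ and
semi-axes $\mu_1\ge\mu_2\ge\dots>0$, the $p$-ellipsoid is
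\[
\E_p\coloneqq\bigl\{x\in\K^{\mathbb N}:\ \|(x_n/\mu_n)_{n\ge1}\|_p\le1\bigr\},
\]
and $\E_p^m\subset\K^m$ is its projection onto the first $m$ coordinates.
\end{definition}

\noindent
Let $\tau_m$ be the largest $q$-norm of a tail $(x_n)_{n>m}$ with $x\in\E_p$. By H\"older's inequality,
$\tau_m=\mu_{m+1}$ if $p\le q$, and $\tau_m=(\sum_{n>m}\mu_n^{1/\gamma})^\gamma$ if $p>q$. The
ellipsoid is compact in $\ell^q$ exactly when $\tau_m\to0$.

For $z\in\K$, put $\varphi_r(z)\coloneqq|z|^r$ if $r<\infty$. Let $\varphi_\infty$ be $0$ on $D$ and
$+\infty$ elsewhere. In all cases $\B_r^m=\{z:\sum_n\varphi_r(z_n)\le1\}$. We write
$g_r\coloneqq e^{-\varphi_r}$.

\begin{definition}\label{def:F}
For $p,q\in[1,\infty]$ and $t>0$, the covering profile is
\[
F(t)\coloneqq\ln\,\inf\Bigl\{\nu(\K):\ \int g_q(x-y)\dd\nu(y)\ge g_p(x/t)\ \text{ for all }x\in\K\Bigr\},
\]
where $\nu$ ranges over measures on $\K$. We further set
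\begin{equation}\label{eq:Phi}
\Phi_m(\eps)\coloneqq\sup_{\beta>0}\ \inf_{\lambda>0}\ \Psi(\lambda,\beta),\qquad
\Psi(\lambda,\beta)\coloneqq\lambda-\beta+\sum_{n=1}^mF\Bigl(\frac{\beta^{1/q}}{\lambda^{1/p}}\,\frac{\mu_n}{\eps}\Bigr).
\end{equation}
\end{definition}

\noindent
The function $F$ depends only on $p$, $q$, and $\K$; its properties are collected in
Appendix~\ref{app:F}. The numbers $\lambda$ and $\beta$ are Lagrange multipliers for the constraints
that define the ellipsoid and the ball. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $p,q\in[1,\infty]$. There is a constant $C$, depending only on $p$ and $q$, such that for all
$m\ge2$, all semi-axes, and all $\eps>0$,
\begin{equation}\label{eq:main}
\bigl|H(\eps;\E_p^m,\|\cdot\|_q)-\Phi_m(\eps)\bigr|\le C\ln m .
\end{equation}
Consequently, whenever $\tau_m<\eps$,
\begin{equation}\label{eq:maininf}
\Phi_m(\eps)-C\ln m\ \le\ H(\eps;\E_p,\|\cdot\|_q)\ \le\ \Phi_m(\eps-\tau_m)+C\ln m .
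\end{equation}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\noindent
The order of the error is optimal. Take $\K=\R$, $p=q=2$, and $\mu_1=\dots=\mu_m=(1+1/m)\eps$. Then
$\Phi_m(\eps)\le1$, by Lemma~\ref{lem:F}(iv) and the choice $\lambda=\beta$. On the other hand, any $m$
centers lie in an affine hyperplane, and some point of $\E_2^m$ is at distance more than $\eps$ from
that hyperplane. Hence $H\ge\ln(m+1)$.

We next make the formula explicit. Put $\omega\coloneqq(\Gamma(1+\alpha/p)/\Gamma(1+\alpha/q))^{1/\alpha}$.
Let $V_0\coloneqq1$ and, for $k\ge1$,
\begin{equation}\label{eq:Vk}
V_k(\eps)\coloneqq\frac{\vol(\E_p^k)}{\vol(\eps\B_q^k)}
=\frac{\Gamma(1+\alpha k/q)}{\Gamma(1+\alpha k/p)}\,\prod_{n=1}^k\Bigl(\frac{\omega\mu_n}{\eps}\Bigr)^{\alpha}.
\end{equation}
Projecting a covering onto the first $k$ coordinates gives the classical bound
\begin{equation}\label{eq:vol}
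N(\eps;\E_p,\|\cdot\|_q)\ge V_k(\eps),\quad\text{for all }k\ge0.
\end{equation}
For exponential decay, this bound is correct up to a polynomial factor.

\begin{theorem}\label{thm:exp}
Let $p,q\in[1,\infty]$. Assume that there are $B\ge1$ and $\theta\in(0,1)$ with
\begin{equation}\label{eq:geo}
\mu_{n+j}\le B\,\theta^j\mu_n,\quad\text{for all }n,j\ge1.
\end{equation}
Set $d\coloneqq\#\{n:\mu_n\ge\eps\}$ and $V(\eps)\coloneqq\max_{0\le k\le2d}V_k(\eps)$. Then, for all
sufficiently small $\eps$,
\[
0\ \le\ H(\eps;\E_p,\|\cdot\|_q)-\ln V(\eps)\ \le\ C\ln d,
\]
with $C$ depending only on $p$, $q$, $B$, and $\theta$. For $\K=\R$, $p=\infty$, and $q=2$, the
difference is at least $\ln d-O(1)$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:exp}.
\end{proof}

\noindent
If $\psi(t)/t$ is eventually positive and non-decreasing, then $\psi(n+1)-\psi(n)\ge\psi(n)/n$ is
eventually bounded away from zero. Every sequence considered in \cite[Theorem~5]{AB1} therefore
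satisfies \eqref{eq:geo}. For linear $\psi$, we obtain a closed form.

\begin{corollary}\label{cor:lin}
Let $p,q\in[1,\infty]$ and $\mu_n=c_0e^{-cn}$, with $c_0,c>0$. Set
$a_r\coloneqq\Gamma(1+\alpha/r)^{1/\alpha}(er/\alpha)^{1/r}$. Then, as $\eps\to0$,
\[
H(\eps;\E_p,\|\cdot\|_q)=\frac{\alpha}{2c}\Bigl(L+\gamma\ln\frac Lc+\ln\frac{c_0a_p}{a_q}-\frac c2\Bigr)^2+O(\ln L).
\]
\end{corollary}

\begin{proof}
See Appendix~\ref{app:exp}.
\end{proof}

\noindent
The terms in $L^2$ and $L\ln L$ are those of \cite[Corollary~6]{AB1}, where the remainder is $O(L)$.
Corollary~\ref{cor:lin} adds the terms in $L$ and $\ln^2L$. For two pairs of exponents, the volume bound
is sharp without any assumption on the decay.

\begin{theorem}\label{thm:hilbert}
Let $p\in\{1,2\}$. For all semi-axes, all $\eps>0$, and every integer $m\ge2$ with
$\mu_{m+1}\le(1-1/m)\eps$,
\[
0\ \le\ H(\eps;\E_p,\|\cdot\|_p)-\alpha\sum_{n\ge1}\ln_+\frac{\mu_n}{\eps}\ \le\ C\ln m,
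\]
where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:hilbert}.
\end{proof}

\noindent
One may always take $m=\max\{2,\#\{n:\mu_n>\eps/2\}\}$. Under polynomial decay, the whole profile $F$
enters the leading term.

\begin{theorem}\label{thm:poly}
Let $p,q\in[1,\infty]$ and $\mu_n=n^{-b}$, with $b>\max\{0,\gamma\}$. Then
$A\coloneqq\int_0^\infty F(u^{-b})\dd u$ is finite and positive and, as $\eps\to0$,
\[
H(\eps;\E_p,\|\cdot\|_q)=\frac{b-\gamma}{b}\left(\frac{(pb)^{1/(pb)}}{(qb)^{1/(qb)}}\,A\right)^{b/(b-\gamma)}\eps^{-1/(b-\gamma)}+O(L).
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:poly}.
\end{proof}

\noindent
The condition on $b$ is precisely the condition for compactness. For $p=q\in\{1,2\}$ one has
$A=\alpha b$. For general exponents we have no closed form for $F$, and $A$ is given through the
one-dimensional linear program of Definition~\ref{def:F}.

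\section{Applications to Complex Analytic Functions}

The leading term of the entropy of bounded holomorphic functions is known on very general domains;
see Finski \cite{Finski} and the references there. We consider the lower-order terms for the three
classes studied in \cite{AB1}.

\begin{theorem}\label{thm:analytic}
Let $M,s,A>0$ and $0<r<R$. The following hold as $\eps\to0$.
\begin{enumerate}
\item[(i)] The $2\pi$-periodic functions that are analytic and bounded by $M$ on
$\{|\operatorname{Im}z|<s\}$ have entropy $2L^2/s+O(L)$ in the supremum norm on $\R$.
\item[(ii)] The functions that are analytic and bounded by $M$ on $\{|z|<R\}$ have entropy
$L^2/\ln(R/r)+O(L)$ in the supremum norm on $\{|z|\le r\}$.
\item[(iii)] The entire functions with $|f(z)|\le Me^{A|z|}$ have entropy
$2\sum_{n\ge0}\ln_+\frac{MA^n}{n!\,\eps}+O(L)$ in the supremum norm on the unit disk.
\end{enumerate}
\end{theorem}

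\noindent
In cases (i) and (ii), \cite{AB1} confines the coefficient of $L\ln L$ to an interval.
Theorem~\ref{thm:analytic} shows that this coefficient is zero. In case (iii), the upper and lower
bounds of \cite{AB1} differ by a quantity of order $L^2/\ln^2L$.

\begin{proof}
As in \cite{AB1}, we identify a function with its Fourier coefficients on $\R/2\pi\mathbb Z$, on
$\{|z|=r\}$, or on $\{|z|=1\}$, respectively. The supremum norm then lies between the $\ell^2$-norm and
the $\ell^1$-norm. Multiplying $\eps$ or $M$ by a constant changes each main term by $O(L)$. In
particular, it does not matter whether the centers are required to lie in the class.

In case (iii), the class contains the $\infty$-ellipsoid with semi-axes $MA^n/n!$. By Cauchy's estimate,
it is contained in the one with semi-axes $M(eA/n)^n\le e\sqrt{n+1}\,MA^n/n!$. After reordering finitely
many terms, both sequences satisfy \eqref{eq:geo}, with $d=O(L/\ln L)$. Apply Theorem~\ref{thm:exp} to the
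first with $q=2$ and to the second with $q=1$. By \eqref{eq:Vk}, both entropies are within
$O(d\ln d)=O(L)$ of the stated sum.

For (i) and (ii), let $U_k\subseteq\B_2^k$ be the set of $b\in\mathbb C^k$ for which
$f_b(x)=\sum_{n=1}^kb_ne^{inx}$ is bounded by $1$. We use the estimate
\begin{equation}\label{eq:kashin}
\vol(U_k)\ge C^{-k}\vol(\B_2^k),
\end{equation}
which goes back to Kashin \cite{Kashin} and can be seen as follows. By Bernstein's inequality,
$\|f_b\|_\infty$ is at most twice the maximum of $|f_b|$ over $8k$ equispaced points. Let $b$ be standard
Gaussian in $\R^{2k}$. By \v{S}id\'ak's inequality \cite{Sidak}, the $16k$ real and imaginary parts of these
values are all at most $\sqrt k$ in modulus with probability at least $2^{-16k}$. In that event
$b\in3\sqrt k\,U_k$. The Gaussian density is at most $1$, so $\vol(U_k)\ge2^{-16k}(9k)^{-k}$, whereas
$\vol(\B_2^k)=\pi^k/k!$.

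Let $(\mu_n)$ list the numbers $Me^{-s|j|}$, $j=0,1,-1,2,\dots$, in case (i), and the numbers
$M(r/R)^j$, $j\ge0$, in case (ii). The stated main term equals $2\sum_n\ln_+(\mu_n/\eps)+O(L)$. By
Parseval's identity, the class lies in $\sqrt2\,\E_2$. Choose $k=O(L)$ with
$\sqrt2\sum_{n>k}\mu_n\le\eps/2$. By \eqref{eq:kashin} and the usual packing argument, $C^k$ translates of
$\frac12U_k$ cover $\B_2^k$. The first $k$ frequencies are consecutive, so the entropy of the class is at most
$H(\eps;\sqrt2\,\E_2,\|\cdot\|_2)+Ck$. Theorem~\ref{thm:hilbert} gives the upper bound.

Conversely, let $d=\#\{n:\mu_n\ge\eps\}$. By the maximum principle, the class in (ii) contains
$\{(\mu_nb_n)_{n\le d}:b\in U_d\}$. The class in (i) contains half the sum of two such sets, one for the
non-negative and one for the negative frequencies. In both cases, \eqref{eq:kashin} shows that the class
contains a subset of $\mathbb C^d$ of volume at least $C^{-d}\vol(\E_2^d)$. Comparing with
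$\vol(\eps\B_2^d)$ gives the lower bound.
\end{proof}

\appendix

\section{Properties of the Covering Profile}\label{app:F}

Put $v_r\coloneqq\int_\K g_r=\vol(D)\,\Gamma(1+\alpha/r)$. Then $\omega^\alpha=v_p/v_q$ and
$\vol(\B_r^k)=v_r^k/\Gamma(1+\alpha k/r)$, which gives \eqref{eq:Vk}. We call a measure $\nu$ admissible
if it satisfies the constraint in Definition~\ref{def:F}.

\begin{lemma}\label{lem:F}
The function $F$ is non-decreasing and has the following properties, with $C=C(p,q)$.
\begin{enumerate}
\item[(i)] $F(t)\ge\alpha\ln_+(\omega t)$ for all $t>0$.
\item[(ii)] $F(t)\le\alpha\ln(\omega t)+Ct^{-1/2}$ for $t\ge1$.
\item[(iii)] For $t\le1$, one has $F(t)\le t^{1/\gamma}$ if $p>q$, and $F(t)\le Ce^{-1/t}$ if $p\le q$.
\item[(iv)] $F(t)=\alpha\ln_+t$ if $p=q\in\{1,2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity holds because $g_p(x/t)$ is non-decreasing in $t$.

(i) Evaluating the constraint at $x=0$ gives $\nu(\K)\ge1$. Integrating it gives
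$\nu(\K)\,v_q\ge t^\alpha v_p$.

(ii) Let $R=\sqrt t$. For $|z|\le R$, convexity gives
\[
\varphi_p\Bigl(\frac{x-z}{t+R}\Bigr)\le\frac{t}{t+R}\,\varphi_p\Bigl(\frac xt\Bigr)+\frac{R}{t+R}\,\varphi_p\Bigl(\frac zR\Bigr)\le\varphi_p\Bigl(\frac xt\Bigr)+\frac1R .
\]
Moreover, $\int_{|z|\le R}g_q\ge v_qe^{-C/R}$ for $R\ge1$. Hence the measure with density
$v_q^{-1}e^{(C+1)/R}g_p(y/(t+R))$ is admissible. Its mass is $e^{(C+1)/R}\omega^\alpha(t+R)^\alpha$.

(iii) Let $p>q$. The quantity $|x|^q-\varphi_p(x/t)$ can be positive only if $|x|^q\le t^{1/\gamma}$.
Hence $\exp(t^{1/\gamma})\,\delta_0$ is admissible. Now let $p\le q$. For $|x|\le1$ we have
$g_q(x)\ge g_p(x)\ge g_p(x/t)$. For $|x|>1$ we have $g_p(x/t)\le e^{-|x|/t}\le e^{1-1/t}e^{-|x|}$.
Since $g_q\ge1/e$ on $D$, the measure $\delta_0+Ce^{-1/t}e^{-|y|}\dd y$ is admissible.

(iv) For $t\le1$, the measure $\delta_0$ is admissible. For $t>1$, it suffices by (i) to write
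$t^{-\alpha}g_p(\cdot/t)$ as the convolution of $g_p$ with a probability measure. This is the classical
self-decomposability of the Gaussian and Laplace laws. For $p=2$ the measure is Gaussian. For $p=1$, the
quotient of the Fourier transforms is
\[
\Bigl(\frac{1+|\xi|^2}{1+t^2|\xi|^2}\Bigr)^{\frac{\alpha+1}2}
=\exp\Bigl(-\frac{\alpha+1}2\int_0^\infty\bigl(1-e^{-u|\xi|^2}\bigr)\,\frac{e^{-u/t^2}-e^{-u}}{u}\dd u\Bigr),
\]
which is the characteristic function of a compound Poisson sum of Gaussian vectors.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $\lambda,\beta,\mu,\delta>0$ and $t=\beta^{1/q}\lambda^{-1/p}\mu$. There are a probability measure
$\nu$ and a finite measure $\rho$ on $\K$ such that
\begin{gather}
\int e^{-\beta\varphi_q(x-y)}\dd\nu(y)\ge e^{-F(t)-\lambda\varphi_p(x/\mu)}\quad\text{for all }x,\label{eq:nu}\\
\int e^{-\beta\varphi_q(x-y)}\dd\rho(x)\le1\quad\text{for all }y,\qquad
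\int e^{-\lambda\varphi_p(x/\mu)}\dd\rho(x)\ge e^{F(t)-\delta}.\label{eq:rho}
\end{gather}
\end{lemma}

\begin{proof}
Dilation by $\beta^{1/q}$ reduces the claim to $\lambda=\beta=1$ and $\mu=t$. We use the following
duality \cite[Theorem~1.4]{AS}. Let $f\ge0$ be measurable, and let $g\ge0$ be the pointwise limit of a
non-increasing sequence of continuous functions vanishing at infinity. If the infimum of the masses of the
measures $\nu$ with $\nu*g\ge f$ is finite, then it is attained, and it equals
$\sup\{\int f\dd\rho:\rho*g(-\,\cdot)\le1\}$. Take $f=g_p(\cdot/t)$ and $g=g_q$; the infimum is finite by
Lemma~\ref{lem:F}. Normalizing the optimal $\nu$ gives \eqref{eq:nu}. Every $\rho$ in the supremum is finite on
bounded sets, since $g_q\ge1/e$ on $D$. Restricting a nearly optimal $\rho$ to a large ball gives \eqref{eq:rho}.
\end{proof}

\section{Finite-dimensional Tools}\label{app:tools}

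Let $m\ge2$, and let $\sigma_n^j$, for $1\le n\le m$ and $1\le j\le J$, be finite measures on $\K$. Put
$\sigma^j\coloneqq\sigma_1^j\otimes\dots\otimes\sigma_m^j$. Let $I$ be a cyclic interval of
$\mathbb Z/m\mathbb Z$ with fewer than $m$ elements; it may be empty, and it must be empty if $j=J$. The
\emph{splice} $(j,I)$ is the product measure whose $n$-th factor is $\sigma_n^{j+1}$ for $n\in I$ and
$\sigma_n^j$ for $n\notin I$. We call $j$ its level. There are at most $Jm^2$ splices.

\begin{lemma}\label{lem:splice}
There is an absolute constant $C$ with the following property. Let $r\in[1,\infty]$, $m\ge2$,
$\eta\in(0,1]$, and $\phi(z)\coloneqq\sum_{n=1}^m\varphi_r(z_n)$. There are an integer
$J\le(m/\eta)^C$ and a probability measure $\kappa$ on $\K^m$ such that, whenever
\begin{equation}\label{eq:soft}
\int e^{-j(\phi(z)-1)}\dd\sigma^j(z)\ge A>0,\quad\text{for }j=1,\dots,J,
\end{equation}
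some splice $\sigma$ satisfies
\[
\int\sigma\bigl(w+(1+\eta)\B_r^m\bigr)\dd\kappa(w)\ge(m/\eta)^{-C}A .
\]
\end{lemma}

\begin{proof}
For $r=\infty$, take $J=1$ and $\kappa=\delta_0$. From now on let $r<\infty$.

Let $W$ be a random element of $\K$ with density proportional to $e^{-|w|}$. There is an absolute constant
$c_1\in(0,1)$ such that
\begin{equation}\label{eq:W}
\mathbb P(|W-u|\le\delta)\ge c_1\delta^2e^{-|u|},\quad\text{for all }u\in\K\text{ and }\delta\in(0,1].
\end{equation}
Let $\kappa_1$ be the law of the vector that equals $W$ in one uniformly chosen coordinate and $0$ in the
others. Let $\kappa_2$ be the law of $m$ independent copies of $W$. We set
\[
\kappa\coloneqq\tfrac13(\delta_0+\kappa_1+\kappa_2),\qquad
J\coloneqq\Bigl\lceil\frac{2m}{\eta}\Bigl(1+\ln\frac{m^2}{c_1}\Bigr)\Bigr\rceil .
\]

\emph{Step 1: a chain of splices.}
Put $Z_n^j\coloneqq\int e^{-j|u|^r}\dd\sigma_n^j(u)$. By \eqref{eq:soft}, $\prod_nZ_n^j\ge Ae^{-j}$.
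Fix $j<J$, let $a_n=\ln(Z_n^{j+1}/Z_n^j)$, extended periodically, and let $\bar a$ be the mean of
$a_1,\dots,a_m$. As in the cycle lemma \cite{Spitzer}, choose $n_0$ to minimize $\sum_{n=1}^{n_0}(a_n-\bar a)$.
Then
\[
\sum_{n=n_0+1}^{n_0+k}a_n\ge k\bar a\ge\min\{0,m\bar a\},\quad\text{for }0\le k\le m .
\]
We pass from $\sigma^j$ to $\sigma^{j+1}$ by exchanging one factor at a time, in the order
$n_0+1,n_0+2,\dots$. At every stage, the product of the numbers $Z$ attached to the current factors is at least
$\min\{\prod_nZ_n^j,\prod_nZ_n^{j+1}\}\ge Ae^{-j-1}$.

Doing this for every $j$ gives splices $\pi^0=\sigma^1,\pi^1,\dots,\pi^\ell=\sigma^J$, with
$\ell=(J-1)m$. Consecutive splices differ in one factor only. Let $j_h$ be the level of $\pi^h$. Let $P^h$ be the
probability measure obtained from $\pi^h$ by replacing each factor $\sigma_n^i$ by
$P_n^i\coloneqq e^{-i|u|^r}\sigma_n^i/Z_n^i$. Each factor has $i\ge j_h$, and therefore
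\begin{equation}\label{eq:dens}
\frac{\mathrm dP^h}{\mathrm d\pi^h}(z)\le\frac eA\,e^{-j_h(\phi(z)-1)} .
\end{equation}

\emph{Step 2: the chain crosses the unit sphere.}
Take independent variables $X_n^i$ with laws $P_n^i$, and assemble from them vectors $X^h$ with laws $P^h$.
Then $X^h$ and $X^{h+1}$ differ in at most one coordinate. Define
\[
G\coloneqq\bigl\{z:\ \phi(z)>1\ge\phi(z)-\max_n|z_n|^r\bigr\},
\]
and put $G_0\coloneqq G\cup\{\phi\le1\}$, $G_\ell\coloneqq\{\phi>1\}$, and $G_h\coloneqq G$ for $0<h<\ell$.
If $\phi(X^0)>1$ and $\phi(X^\ell)\le1$, there is an $h<\ell$ with $\phi(X^h)>1\ge\phi(X^{h+1})$, and then
$X^h\in G$. Thus, for every outcome, $X^h\in G_h$ for at least one $h$. We can therefore fix $h$ with
\begin{equation}\label{eq:cross}
P^h(G_h)\ge\frac1{\ell+1}\ge\frac1{Jm}.
\end{equation}

\emph{Step 3: correcting the overshoot.}
Put $k(z)\coloneqq\kappa(\{w:\|z-w\|_r\le1+\eta\})$. We claim that
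\begin{equation}\label{eq:repair}
k(z)\ge\frac{c_1\eta^2}{3em}\,e^{-j_h(\phi(z)-1)},\quad\text{for all }z\in G_h .
\end{equation}
There are three cases.

If $h=0$ and $\phi(z)\le1$, then $j_h=1$ and $k(z)\ge1/3$, which suffices.

If $z\in G$, let $z_n$ be a coordinate of largest modulus. The other coordinates have $r$-norm at most $1$, so it
is enough to approximate $z_n$ within $\eta$. Since $|z_n|\le\phi(z)$, the measure $\kappa_1$ and \eqref{eq:W} give
$k(z)\ge c_1\eta^2e^{-\phi(z)}/(3m)$. This implies \eqref{eq:repair}, because $\phi(z)>1$ and $j_h\ge1$.

Finally, let $h=\ell$, so that $j_h=J$ and $\phi(z)>1$. If $\phi(z)\le1+\eta$, then $k(z)\ge1/3$. Otherwise
$\phi(z)\le2(\phi(z)-1)/\eta$. We use $\kappa_2$ to approximate every coordinate within $1/m$. As
$\|z\|_1\le m\phi(z)$, we get
\[
3k(z)\ge\Bigl(\frac{c_1}{m^2}\Bigr)^me^{-\|z\|_1}
\ge\exp\Bigl(-m\,\phi(z)\Bigl(1+\ln\frac{m^2}{c_1}\Bigr)\Bigr)\ge e^{-J(\phi(z)-1)} .
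\]

Fubini's theorem, \eqref{eq:repair}, \eqref{eq:dens}, and \eqref{eq:cross} now yield
\[
\int\pi^h\bigl(w+(1+\eta)\B_r^m\bigr)\dd\kappa(w)=\int k\dd\pi^h
\ge\frac{c_1\eta^2}{3em}\cdot\frac Ae\cdot P^h(G_h)\ge\frac{c_1\eta^2}{3e^2Jm^2}\,A .\qedhere
\]
\end{proof}

\begin{lemma}[Lov\'asz \cite{Lovasz}, Stein \cite{Stein}]\label{lem:LS}
Let $S$ be a random subset of a finite set $T$. Assume that $|S|\le\Delta$ always and that
$\mathbb P(x\in S)\ge a>0$ for all $x\in T$. Then $T$ is the union of at most $(1+\ln\Delta)/a$ possible values of $S$.
\end{lemma}

\begin{lemma}\label{lem:radius}
Let $r=\min\{p,q\}<\infty$, $m\ge2$, and $\eta=1/(4rm)$. Then, for all $\eps>0$,
\[
N\bigl((1-2\eta)\eps;\E_p^m,\|\cdot\|_q\bigr)\le m(1+1/\eta)^2\,N(\eps;\E_p^m,\|\cdot\|_q).
\]
\end{lemma}

\begin{proof}
Deleting the largest coordinate of $z\in\B_r^m$ leaves a vector of norm at most $(1-1/m)^{1/r}\le1-4\eta$. The
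deleted coordinate is within $2\eta$ of a point in a fixed net of $D$ with at most $(1+1/\eta)^2$ elements. Hence
$m(1+1/\eta)^2$ translates of $(1-2\eta)\B_r^m$ cover $\B_r^m$. If $r=q$, apply this to each ball of an optimal
covering. If $r=p$, apply it to $\E_p^m$, which is a linear image of $\B_p^m$, and cover each translate of
$(1-2\eta)\E_p^m$ by a scaled optimal covering.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Projection and the triangle inequality give
\[
H(\eps;\E_p^m,\|\cdot\|_q)\le H(\eps;\E_p,\|\cdot\|_q)\le H(\eps-\tau_m;\E_p^m,\|\cdot\|_q),
\]
so \eqref{eq:maininf} follows from \eqref{eq:main}. To prove \eqref{eq:main}, we may assume by scaling that
$\eps=1$. We abbreviate $\E=\E_p^m$, $\B=\B_q^m$, $\Phi=\Phi_m(1)$, and $H(u)=H(u;\E,\|\cdot\|_q)$.
Suppose first that $\min\{p,q\}<\infty$, and take $\eta$ as in Lemma~\ref{lem:radius}. Then $m/\eta\le m^C$.

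\emph{Lower bound.}
Fix $\beta>0$ and put $\Phi^\beta\coloneqq\inf_\lambda\Psi(\lambda,\beta)$. Take $J$ and $\kappa$ from
Lemma~\ref{lem:splice} with $r=p$. For $j\le J$ and $n\le m$, let $\rho_n^j$ satisfy \eqref{eq:rho} with
$\lambda=j$, $\mu=\mu_n$, and $\delta=1/m$. Then
\[
\int\exp\Bigl(-j\Bigl(\sum_n\varphi_p(x_n/\mu_n)-1\Bigr)\Bigr)\dd\rho^j(x)
\ge e^{\Psi(j,\beta)+\beta-1}\ge e^{\Phi^\beta+\beta-1}.
\]
Apply Lemma~\ref{lem:splice} in the coordinates $x_n/\mu_n$. We obtain a splice $\rho$ of the measures
$\rho^j$ and a point $w$ with
\[
\rho\bigl(w+(1+\eta)\E\bigr)\ge m^{-C}e^{\Phi^\beta+\beta}.
\]
Every factor of $\rho$ satisfies the first inequality in \eqref{eq:rho}, with the same $\beta$. Hence, for all $y\in\K^m$,
\[
\rho(y+\B)\le e^\beta\int e^{-\beta\sum_n\varphi_q(x_n-y_n)}\dd\rho(x)\le e^\beta .
\]
At least $m^{-C}e^{\Phi^\beta}$ translates of $\B$ are therefore needed to cover $(1+\eta)\E$. Taking the
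supremum over $\beta$ and using Lemma~\ref{lem:radius}, we find
\[
\Phi\le H\bigl(1/(1+\eta)\bigr)+C\ln m\le H(1-2\eta)+C\ln m\le H(1)+C\ln m .
\]
In particular, $\Phi$ is finite.

\emph{Upper bound.}
Now take $J$ and $\kappa$ from Lemma~\ref{lem:splice} with $r=q$. For each $j\le J$, choose $\lambda_j$ with
$\Psi(\lambda_j,j)\le\Phi+1$. Let $\nu_n^j$ be a probability measure satisfying \eqref{eq:nu} with
$\lambda=\lambda_j$, $\beta=j$, and $\mu=\mu_n$. For every $x\in\E$ we have $\sum_n\varphi_p(x_n/\mu_n)\le1$, so
\[
\int\exp\Bigl(-j\Bigl(\sum_n\varphi_q(y_n-x_n)-1\Bigr)\Bigr)\dd\nu^j(y)\ge e^{-\Psi(\lambda_j,j)}\ge e^{-\Phi-1}.
\]
Apply Lemma~\ref{lem:splice} to the translates of the measures $\nu^j$ by $-x$. It gives a splice $\nu$ of the
$\nu^j$, depending on $x$, with
\[
\int\nu\bigl(x+w+(1+\eta)\B\bigr)\dd\kappa(w)\ge m^{-C}e^{-\Phi}.
\]
There are at most $m^C$ splices, and each is a probability measure. Choose a splice uniformly at random, draw $Y$
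from it, and subtract an independent vector with law $\kappa$. The resulting point $Y'$ has a law that does not
depend on $x$, and
\[
\mathbb P\bigl(\|x-Y'\|_q\le1+\eta\bigr)\ge m^{-C}e^{-\Phi},\quad\text{for all }x\in\E .
\]
Let $T$ be a maximal $\eta$-separated subset of $\E$ in the $q$-norm. By a volume comparison, a ball of radius
$1+\eta$ contains at most $(5/\eta)^{2m}$ points of $T$. Lemma~\ref{lem:LS}, with $S=T\cap(Y'+(1+\eta)\B)$, shows that
$m^Ce^\Phi$ balls of radius $1+\eta$ cover $T$. The concentric balls of radius $1+2\eta$ cover $\E$. By
Lemma~\ref{lem:radius},
\[
H(1)\le H\bigl((1-2\eta)(1+2\eta)\bigr)\le H(1+2\eta)+C\ln m\le\Phi+C\ln m .
\]

\emph{The case $p=q=\infty$.}
Here $\Phi=\sum_nF(\mu_n)$, and Lemma~\ref{lem:radius} is not available. By \eqref{eq:rho} with $\delta=1/m$, there
is a product measure that gives mass at least $e^{\Phi-1}$ to $\E$ and mass at most $1$ to each translate of $\B$.
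Hence $H(1)\ge\Phi-1$.

For the upper bound we choose, for each $n$, a probability measure $\nu_n$ on $\K$, a radius $r_n\le1$, and a finite set
$T_n\subseteq\mu_nD$ with the following properties.
\begin{enumerate}
\item[(a)] $\nu_n(x+r_nD)\ge e^{-F(\mu_n)-C/m}$ for all $x\in T_n$.
\item[(b)] Each translate of $D$ contains at most $m^C$ points of $T_n$.
\item[(c)] For each $x\in\mu_nD$ there is an $x'\in T_n$ with $(x'+r_nD)\cap\supp\nu_n\subseteq x+D$.
\end{enumerate}
If $\mu_n\ge m$, let $\nu_n$ be uniform on $(\mu_n+1)D$, let $r_n=1-1/m$, and let $T_n$ be a maximal
$1/m$-separated subset of $\mu_nD$. Then (a) follows from $F(t)\ge\alpha\ln t$, and (b) and (c) are clear.

Let $\mu_n<m$. A multiple of Lebesgue measure on $(\mu_n+1)D$ shows that $e^{F(\mu_n)}\le(m+1)^2$. The measure in
\eqref{eq:nu} gives mass at least $e^{-F(\mu_n)}$ to $x+D$ for every $x\in\mu_nD$. The translates of $D$ have VC
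dimension at most $3$. By the Vapnik--Chervonenkis theorem \cite{VC}, some empirical measure $\nu_n$ on at most $m^C$
points approximates this measure within $m^{-1}(m+1)^{-2}$ on all translates of $D$. The translates cut out at most
$m^C$ different subsets of $\supp\nu_n$. Put $r_n=1$, and let $T_n$ contain one point $x$ for each subset
$(x+D)\cap\supp\nu_n$ that occurs with $x\in\mu_nD$. Then (a)--(c) hold.

Apply Lemma~\ref{lem:LS} to $T=\prod_nT_n$ and $S=T\cap\prod_n(Y_n+r_nD)$, where the $Y_n\in\supp\nu_n$ are independent with
laws $\nu_n$. By (a) and (b), $m^Ce^\Phi$ values of $S$ cover $T$. By (c), the corresponding sets $Y+\B$ cover $\E$.
This completes the proof.\qed

\subsection{Proofs of Theorem~\ref{thm:exp} and Corollary~\ref{cor:lin}}\label{app:exp}

The lower bound in Theorem~\ref{thm:exp} is \eqref{eq:vol}. For the upper bound, we first show that
\begin{equation}\label{eq:PhiV}
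\Phi_m(\eps)\le\max_{0\le k\le m}\ln V_k(\eps)+C\ln m,\quad\text{for all }m\ge2\text{ and }\eps>0.
\end{equation}
Since $\gamma\le1$, Lemma~\ref{lem:F} gives $F(t)\le\alpha\ln_+(\omega t)+C\min\{t,1/t\}^{1/2}$. By \eqref{eq:geo},
the sum $\sum_n\min\{s\mu_n,1/(s\mu_n)\}^{1/2}$ is bounded by two geometric series, uniformly in $s>0$.

Fix $\beta>0$. For $0\le k\le m$, set $\lambda_k\coloneqq1+\alpha k/p$ and
$s_k\coloneqq\omega\beta^{1/q}\lambda_k^{-1/p}/\eps$. Then
\[
\Psi(\lambda_k,\beta)\le\lambda_k-\beta+\alpha\sum_{n=1}^m\ln_+(s_k\mu_n)+C .
\]
Let $k$ be the least index below $m$ with $s_k\mu_{k+1}\le1$, and let $k=m$ if there is none. The terms with $n>k$
vanish. If $k\ge1$, then $s_{k-1}\mu_k>1$, so $\ln(s_k\mu_n)\ge\ln(s_k/s_{k-1})\ge-C/k$ for $n\le k$. Replacing
$\ln_+$ by $\ln$ in the first $k$ terms therefore costs at most $C$, and
\[
\Psi(\lambda_k,\beta)\le\alpha\sum_{n=1}^k\ln\frac{\omega\mu_n}{\eps}
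+\Bigl(\frac{\alpha k}q\ln\beta-\beta\Bigr)+\Bigl(\lambda_k-\frac{\alpha k}p\ln\lambda_k\Bigr)+C .
\]
The first bracket is at most $\ln\Gamma(1+\alpha k/q)$, because
$\beta^ue^{-\beta}\le\int_\beta^\infty x^ue^{-x}\dd x\le\Gamma(1+u)$ for $u\ge0$. By Stirling's formula, the second
is at most $-\ln\Gamma(1+\alpha k/p)+C\ln m$. In view of \eqref{eq:Vk}, this proves \eqref{eq:PhiV}.

Now take $m=2d$. By \eqref{eq:geo}, $\tau_m\le\sum_{n>2d}\mu_n\le C\theta^d\eps$, which is at most $\eps/m$ when
$\eps$ is small. For $k\le m$, replacing $\eps$ by $(1-1/m)\eps$ raises $\ln V_k$ by at most $2\alpha$. The upper bound
follows from \eqref{eq:maininf} and \eqref{eq:PhiV}.

Next let $\K=\R$, $p=\infty$, and $q=2$. Since $\vol(\B_2^k)\le2\vol(\B_2^{k-1})$, we have
$V_k/V_{k-1}\ge\mu_k/\eps$. Hence $V(\eps)=V_k(\eps)$ for some $k\ge d$. A covering of $\E_\infty$ by $N$ balls
projects to a covering of the box $\E_\infty^k$. Translating it along the lattice $\prod_{n\le k}2\mu_n\mathbb Z$
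gives a covering of $\R^k$ by equal Euclidean balls, of density $N/V_k(\eps)$. By the theorem of Coxeter, Few, and
Rogers \cite{CFR}, every such covering has density at least $(e^{-3/2}+o(1))k$. Thus
$\ln N\ge\ln V(\eps)+\ln d-O(1)$, which completes the proof of Theorem~\ref{thm:exp}.

For Corollary~\ref{cor:lin}, note that $d=L/c+O(1)$, and put $\ell\coloneqq L+\ln(c_0a_p/a_q)-c/2$. By
\eqref{eq:Vk} and Stirling's formula,
\[
\ln V_k(\eps)=\alpha f(k)+O(\ln L),\qquad f(k)\coloneqq k\ell-\frac{ck^2}2+\gamma k\ln k,
\]
uniformly for $0\le k\le2d$. Write $k=k_0+u$ with $k_0=\ell/c$. Since $0\le k\ln(k/k_0)-u\le u^2/k_0$,
\[
f(k)=\frac{\ell^2}{2c}+\gamma k_0\ln k_0+\gamma(1+\ln k_0)\,u-\Bigl(\frac c2+O(1/L)\Bigr)u^2 .
\]
The maximum of the last two terms over the admissible $k$ is $\gamma^2(1+\ln k_0)^2/(2c)+O(1)$. Hence
$\max_kf(k)=(\ell+\gamma\ln k_0)^2/(2c)+O(\ln L)$. Finally, $\ln k_0=\ln(L/c)+O(1/L)$, so replacing $\ln k_0$ by
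$\ln(L/c)$ costs only $O(1)$.\qed

\subsection{Proof of Theorem~\ref{thm:hilbert}}\label{app:hilbert}

The lower bound is \eqref{eq:vol}. Put $\eps'=(1-1/m)\eps$ and $N'=N(\eps';\E_p^m,\|\cdot\|_p)$. We use
Theorem~\ref{thm:main}, take $\lambda=\beta$ in \eqref{eq:Phi}, and apply Lemma~\ref{lem:F}(iv). This gives
\[
\ln N'\le\alpha\sum_{n=1}^m\ln_+\frac{\mu_n}{\eps'}+C\ln m\le\alpha\sum_{n\ge1}\ln_+\frac{\mu_n}{\eps}+C\ln m .
\]
To include the remaining coordinates, we split the ellipsoid into layers, as in \cite{DPP,AB2}. For $i=1,\dots,m$, cover
$(i/m)^{1/p}\E_p^m$ by $N'$ balls of radius $(i/m)^{1/p}\eps'$, and extend the centers by zeros. Given $x\in\E_p$,
choose $i$ with $(i-1)/m\le\sum_{n\le m}|x_n/\mu_n|^p\le i/m$. Since $\mu_{m+1}\le\eps'$, some center $y$ of the $i$-th
covering satisfies
\[
\|x-y\|_p^p\le\frac im\,(\eps')^p+\Bigl(1-\frac{i-1}m\Bigr)(\eps')^p=\Bigl(1+\frac1m\Bigr)(\eps')^p\le\eps^p .
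\]
Hence $N(\eps;\E_p,\|\cdot\|_p)\le mN'$.\qed

\subsection{Proof of Theorem~\ref{thm:poly}}\label{app:poly}

By Lemma~\ref{lem:F}, $F(t)$ is of order $\ln t$ for large $t$. For $t\le1$, we have $F(t)\le Ct^a$ with some $a>1/b$; take
$a=1/\gamma$ if $\gamma>0$. Hence $0<A<\infty$. A change of variables gives
$\int_0^\infty F(su^{-b})\dd u=As^{1/b}$ for all $s>0$.

Write $s=\beta^{1/q}\lambda^{-1/p}/\eps$ and
\[
\Theta(\eps)\coloneqq\sup_{\beta>0}\ \inf_{\lambda>0}\ \bigl\{\lambda-\beta+As^{1/b}\bigr\}.
\]
With $Q=As^{1/b}$, the inner infimum occurs at $\lambda=Q/(pb)$. The resulting function of $\beta$ is concave because
$b>\gamma$, and its supremum occurs at $\beta=Q/(qb)$. For an infinite exponent, the corresponding multiplier tends to
zero. We obtain
\[
\Theta(\eps)=\frac{b-\gamma}b\,Q,\qquad
Q^{(b-\gamma)/b}=\frac{(pb)^{1/(pb)}}{(qb)^{1/(qb)}}\,A\,\eps^{-1/b}.
\]
Thus $\Theta(\eps)$ is the main term in the theorem.

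Let $m=\lceil\eps^{-k}\rceil$, with a large constant $k$, and put $S(s)\coloneqq\sum_{n=1}^mF(sn^{-b})$. As $F$ is
non-decreasing, $S(s)\le As^{1/b}$, and so $\Phi_m\le\Theta$. For large $k$ we have
$\tau_m\le\eps^{1+1/(b-\gamma)}$. Then \eqref{eq:maininf} gives
\[
H(\eps;\E_p,\|\cdot\|_q)\le\Theta(\eps-\tau_m)+C\ln m\le\Theta(\eps)+CL .
\]

For the lower bound, let $\beta_0$ be the optimal $\beta$ if $q<\infty$, and let $\beta_0=1$ if $q=\infty$. Then
$\beta_0\le C\eps^{-1/(b-\gamma)}$, and $\lambda-\beta_0+As^{1/b}\ge\Theta(\eps)-1$ for all $\lambda$, where $s$ is formed
with $\beta_0$. Choose a fixed power $s_0$ of $1/\eps$ with $As_0^{1/b}\ge\beta_0+\Theta(\eps)$. For $s\le s_0$ and large $k$,
\[
S(s)\ge\int_1^mF(su^{-b})\dd u
\ge As^{1/b}-\int_0^1F(s_0u^{-b})\dd u-\int_m^\infty F(s_0u^{-b})\dd u\ge As^{1/b}-CL .
\]
Indeed, the first subtracted integral is $O(\ln s_0)$, and the second is at most $Cs_0^am^{1-ab}\le1$. For $s>s_0$, we have
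$S(s)\ge S(s_0)\ge\beta_0+\Theta(\eps)-CL$. In both cases
$\Psi(\lambda,\beta_0)=\lambda-\beta_0+S(s)\ge\Theta(\eps)-CL$. Hence $\Phi_m(\eps)\ge\Theta(\eps)-CL$, and
\eqref{eq:maininf} completes the proof.\qed

\end{document}
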